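\documentclass[oneside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Leb}{\mathcal L}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\inj}{inj}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title[The optimal rate for a graph discretization]{The optimal rate for a graph discretization of the Laplace--Beltrami operator}
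\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a proximity graph of radius $\rho$ on an arbitrary $\ep$-net, with edge weights tapering to zero, recovers eigenvalues and eigenfunctions of a closed $n$-manifold with error $O((\ep/\rho)^2+\rho^2)$. This rate is optimal. The geometry enters only through lower bounds on the Ricci curvature and on volumes of balls. For the original weights of Burago, Ivanov and Kurylev we obtain the error $O((\ep/\rho)^{2n/(n+1)}+\rho^2)$.
\end{abstract}

\maketitle

\section{Introduction}

A finite set of points with masses and mutual distances is a very crude description of a Riemannian manifold. Burago, Ivanov and Kurylev \cite{BIK} showed that it suffices for computing the spectrum. They take any $\ep$-net in a closed manifold $M^n$, join the points at distance less than $\rho$, and attach explicit weights to the resulting graph $\Gamma$. If the sectional curvatures lie in $[-K,K]$, $\rho$ is less than half of the injectivity radius, and the parameters are small, then
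\be\label{e:BIK}
 |\la_k(\Gamma)-\la_k(M)|\le C_n\bigl(\ep/\rho+K\rho^2+\rho\sqrt{\la_k(M)}\bigr)\la_k(M).
\ee
With the best choice of $\rho$ this is an error of order $\ep^{1/2}$. In \cite[Remark 1.2]{BIK} they suggest that weights depending on the lengths of edges may give a better rate. We determine how much can be gained in this way: the optimal error is of order~$\ep$. We also improve the first and the last term of \eqref{e:BIK} for the original weights.

The estimate \eqref{e:BIK} has been extended in several directions. Garc\'ia Trillos, Gerlach, Hein and Slep\v cev \cite{GGHS} allowed length-dependent weights and non-constant densities. Bhattacharya and Maity \cite{BM} treated manifolds with $|\Ric|\le K$ and injectivity radius bounded below. Both papers obtain errors of first order in $\ep/\rho$ and $\rho$, and we know of no better bound for these graphs on arbitrary nets. For metric measure spaces, boundaries and collapse, see \cite{BIK2,Lu,AB,Ti}. More is known for independent random samples. There a bias of order $\rho^2$ has been established on a fixed smooth manifold \cite{CW,GLV}, and weak geometric assumptions are considered in \cite{In,Di}. In particular, Inagaki \cite{In} uses a lower Ricci bound and measures the error by the volume deficit of balls, as we do. These results rest on concentration inequalities, which say nothing about a prescribed net.

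\subsection*{The construction}
Let $M$ be a closed connected Riemannian $n$-manifold with distance $d$. We write $B_r(x)$ for open balls and $\nu_n$ for the volume of the unit ball in $\R^n$. Let $X=\{x_i\}_{i=1}^N\subset M$ carry a measure $\mu=\sum\mu_i\delta_{x_i}$ with $\mu_i>0$. Following \cite{BIK}, we call $(X,\mu)$ an \emph{$\ep$-approximation} of $M$ if $M$ can be partitioned into measurable sets $V_i\subset\overline{B_\ep(x_i)}$ with $\vol(V_i)=\mu_i$. Volumes of Voronoi cells turn any $\ep$-net into an $\ep$-approximation.

\begin{definition}
A \emph{profile} is a non-increasing function $\phi\colon[0,\infty)\to[0,\infty)$ which vanishes on $[1,\infty)$ and satisfies $\int_{\R^n}\phi(|z|)z_1^2\,dz=2$. It is \emph{tapered} if $\phi(t)=\psi(t^2)$, where $\psi$ is continuous on $[0,\infty)$ and $C^2$ on $[0,1]$.
\end{definition}

The simplest tapered profile is a multiple of $(1-t^2)_+$. The weighted graph $\Gamma=\Gamma(X,\mu,\rho,\phi)$ has vertex set $X$ and Laplacian
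$$
 (\Delta_\Gamma u)(x_i)=\rho^{-n-2}\sum_j\phi\bigl(d(x_i,x_j)/\rho\bigr)\,\mu_j\,(u(x_j)-u(x_i)),
$$
a self-adjoint operator on $L^2(X)=L^2(X,\mu)$. The graph of \cite{BIK} corresponds to the \emph{sharp cutoff} $\phi_0=\frac{2(n+2)}{\nu_n}1_{[0,1)}$. The eigenvalues of $-\Delta_\Gamma$ and $-\Delta_M$ are denoted by $\la_k(\Gamma)$ and $\la_k(M)$, in increasing order starting from $\la_1=0$.

\begin{definition}
$M$ is \emph{$\ka$-Euclidean at scale $\rho$} if $\Ric\ge-\ka\rho^{-2}$ and
$$
 \vol(B_{2\rho}(x))\ge(1-\ka)\nu_n(2\rho)^n\qquad\text{for all }x\in M.
$$
\end{definition}

The assumptions of \eqref{e:BIK} imply this with $\ka=C_nK\rho^2$. The definition involves neither an upper curvature bound nor the injectivity radius.

\subsection*{Statement of the results}
The letters $C$ and $c$ stand for positive constants which depend only on $n$ and $\phi$ and may change from line to line. Any further dependence is shown by subscripts.

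\begin{theorem}\label{t:main}
Let $M$ be $\ka$-Euclidean at scale $\rho$, let $(X,\mu)$ be an $\ep$-approximation of $M$, and assume that $\ka<c$ and $\ep/\rho<c$. Let $\Gamma=\Gamma(X,\mu,\rho,\phi)$. If $\phi$ is tapered, then for all $k\le N$,
\be\label{e:main}
 |\la_k(\Gamma)-\la_k(M)|\le C\bigl((\ep/\rho)^2+\ka+\rho^2\la_k(M)\bigr)\la_k(M).
\ee
For an arbitrary profile the same holds with $\ep/\rho$ in place of $(\ep/\rho)^2$.
\end{theorem}

If $|\Ric|\le K$ and $\inj(M)\ge i_0$, one can take $\ka=C_{K,i_0}\rho^2$ (Lemma \ref{l:ricci}), and $\la_k(M)\le C_{K,i_0,k}$ by \cite{Ch}. So a tapered profile with $\rho=\sqrt\ep$ gives the error $O(\ep)$, uniformly on the classes considered in \cite{BIK} and \cite{BM}.

The second theorem concerns the original graph.

\begin{theorem}\label{t:cutoff}
Let the sectional curvatures of $M$ lie in $[-K,K]$, let $(X,\mu)$ be an $\ep$-approximation of $M$, and assume that $\rho<\inj(M)/2$, $K\rho^2<c$ and $\ep/\rho<c$. Put $\Gamma_r=\Gamma(X,\mu,r,\phi_0)$.

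1. For all $k\le N$,
\be\label{e:cutoff}
 |\la_k(\Gamma_\rho)-\la_k(M)|\le C\bigl((\ep/\rho)^{\frac{2n}{n+1}}+K\rho^2+\rho^2\la_k(M)\bigr)\la_k(M).
\ee

2. If $n\ge2$ and $\rho+\ep/\rho<C_{M,k}^{-1}$, then
\be\label{e:mean}
 \Bigl(\frac1\rho\int_{\rho/2}^\rho|\la_k(\Gamma_r)-\la_k(M)|^2\,dr\Bigr)^{1/2}
 \le C_{M,k}\Bigl((\ep/\rho)^{2-\frac1n}\sqrt{\log(\rho/\ep)}+\rho^2\Bigr).
\ee
\end{theorem}

For $\rho=\ep^{n/(2n+1)}$, the error in \eqref{e:cutoff} is of order $\ep^{2n/(2n+1)}$.

Next we give lower bounds. Let $\T^n=\R^n/2\pi\Z^n$. This torus is $0$-Euclidean at all scales $\rho<1$, and $\la_2(\T^n)=1$.

\begin{theorem}\label{t:sharp}
Let $\phi$ be any profile, $\rho<c$ and $\ep/\rho<c$.

1. For some $\ep$-approximation of $\T^n$ one has $\la_2(\Gamma)\le1-c((\ep/\rho)^2+\rho^2)$. In particular, the error is at least $c\ep$.

2. Let $n\ge3$, $\ell\ge1$ and $M=S^{n-1}\times(\R/2\pi\ell\Z)$. For some $\ep$-approximation of $M$ one has $\la_2(\Gamma)\le(1-c\rho^2)\la_2(M)$.

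3. For some $\ep$-approximation of $\T^2$, the left-hand side of \eqref{e:mean} with $k=2$ is at least $c((\ep/\rho)^{3/2}+\rho^2)$.
\end{theorem}

Thus no profile improves the first or the last term of \eqref{e:main}. For $n\ge3$ the same is true of the middle term, because in part 2 we have $\ka=C\rho^2$ while $\ep$ and $\la_2(M)=\ell^{-2}$ are arbitrarily small. On surfaces, \eqref{e:mean} is optimal up to the logarithm, and the sharp cutoff is strictly worse than a tapered profile.

We do not know the optimal exponent of $\ep/\rho$ in \eqref{e:cutoff}. That inequality contains Landau's bound for the number of lattice points in a ball. For $n=2$, its validity for all exponents below $3/2$ would settle the Gauss circle problem, see Remark~\ref{r:lattice}.

Eigenfunctions converge at the same rates. Put
$$
 \eta(\la)=(\ep/\rho)^\alpha+\ka+\rho^2\la,
$$
where $\alpha=2$ or $\alpha=1$ in the two cases of Theorem \ref{t:main}, while $\alpha=\frac{2n}{n+1}$, $\ka=CK\rho^2$ and $\Gamma=\Gamma_\rho$ in the case of Theorem \ref{t:cutoff}. For $u\in L^2(X)$ let $P^*u=\sum u(x_i)1_{V_i}$.

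\begin{theorem}\label{t:eigenfunction}
Under the assumptions of Theorem \ref{t:main} or \ref{t:cutoff}, let $\la>0$, $0<\gamma\le1$ and $I=((1-\gamma)\la,(1+\gamma)\la)$. For every unit eigenfunction $f$ of $-\Delta_M$ with eigenvalue $\la$ there is a linear combination $u$ of eigenvectors of $-\Delta_\Gamma$ with eigenvalues in $I$ such that
$$
 \|f-P^*u\|_{L^2(M)}\le C\gamma^{-1}\eta(\la).
$$
Conversely, for every unit eigenvector $u$ of $-\Delta_\Gamma$ with eigenvalue $\la$, this inequality holds for some linear combination $f$ of eigenfunctions of $-\Delta_M$ with eigenvalues in~$I$.
\end{theorem}

\subsection*{Remarks on the proof}
The proof of \eqref{e:BIK} squeezes the graph between two continuous models of radii $\rho\pm2\ep$, which necessarily costs $\ep/\rho$. We compare resolvents instead, in the spirit of \cite{Po}. As in the Aubin--Nitsche argument for finite elements, the residual of a smooth function then enters quadratically, so a first-order bound for it is enough. We measure the residual in the norm dual to the discrete energy, as is done for random samples in \cite{GLV,Di}. The use of the geodesic flow and of a smoothing kernel in Section \ref{sec:estimates} comes from \cite{BIK}.

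What remains is the quadrature error in the energy of a smooth function. It has a part linear in $\mu-\vol$ and a quadratic part. The linear part is small because the energy density varies slowly. For a tapered profile, the quadratic part is governed by a mixed second difference of $d^2$. A Ricci bound controls this quantity only on average, whereas the points of $X$ are arbitrary. Lemma \ref{l:four} overcomes this difficulty. It draws on the approximation of $d^2$ by solutions of a Poisson equation \cite{CC} and on the idea of averaging the excess \cite{CN}.

For the sharp cutoff, the cancellation in the quadratic part comes from the curvature of spheres. We detect it by the smoothing method of lattice point theory, which was applied to incidences of well-distributed sets in \cite{IJL}. The average over radii follows Mattila's method \cite{Ma}; spherical averages for well-distributed sets were studied in \cite{IR}.

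\subsection*{Organization of the paper}
Section \ref{sec:prelim} fixes notation and lists the facts we quote. Section \ref{sec:estimates} contains estimates valid for all profiles. The quadrature error is bounded in Section \ref{sec:tapered} for tapered profiles and in Section \ref{sec:cutoff} for the sharp cutoff. Theorems \ref{t:main}, \ref{t:cutoff} and \ref{t:eigenfunction} are proved in Section \ref{sec:proofs}, and Theorem \ref{t:sharp} in Section \ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

We rescale the metric so that $\rho=1$, and keep this normalization until the upper bounds are proved. Thus $M$ is $\ka$-Euclidean at scale $1$, and $\ka$ and $\ep$ are small. We put
$$
 \sigma=\ep^2+\ka,
$$
write $\Delta=\Delta_M$, and denote the norms of $L^2(M)$ and $L^2(X)$ by $\|\cdot\|$.

\subsection{Discrete energy}
Define $T\colon M\to X$ by $T|_{V_i}=x_i$, so that $d(x,Tx)\le\ep$. The map $P^*u=u\circ T$ embeds $L^2(X)$ isometrically into $L^2(M)$. Its adjoint $P$ takes mean values over the sets $V_i$. Let $w(x,y)=\phi(d(x,y))$ and
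\begin{align*}
 E(f,g)&=\frac12\iint w(x,y)(f(x)-f(y))(g(x)-g(y))\,dx\,dy,\\
 E_\Gamma(u,v)&=\frac12\iint w(Tx,Ty)(u(Tx)-u(Ty))(v(Tx)-v(Ty))\,dx\,dy.
\end{align*}
Then $E_\Gamma(u,v)=-\langle\Delta_\Gamma u,v\rangle$. We write $E(f)$ and $E_\Gamma(u)$ for the quadratic forms, and apply $E_\Gamma$ to continuous functions on $M$ by restriction to $X$. Since $\int w(x,Ty)\,dy\le\phi(0)\vol(B_2(x))\le C$, we have $\la_N(\Gamma)\le C$.

\subsection{Local Riemannian geometry}
For $v\in T_xM$, let $J(v)$ be the Jacobian of $\exp_x$ at $v$ if the geodesic $\exp_x(tv)$, $0\le t\le1$, is minimizing, and let $J(v)=0$ otherwise. By the Bishop--Gromov theorem, $J(v)\le1+C\ka$ and $J(v)\le CJ(v/2)$ for $|v|\le2$. Together with the volume assumption, that theorem gives
\be\label{e:J}
 \int_{B_2(0)\subset T_xM}|J(v)-1|\,dv\le C\ka,\qquad cr^n\le\vol(B_r(x))\le Cr^n\quad(r\le2).
\ee
Let $\Phi_t$ be the geodesic flow on $TM$. Regarding $dg$ as a function on $TM$, we have
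\be\label{e:flow}
 a_g(v):=g(\exp_xv)-g(x)=\int_0^1dg(\Phi_tv)\,dt.
\ee
The flow preserves $|v|$ and the Liouville measure $dv\,dx$. Hence, for every function $\omega\ge0$ supported in $[0,2]$ and every $g\in H^1(M)$,
\be\label{e:radial}
\begin{aligned}
 \int\omega(d(x,y))\,dy&\le C\|\omega\|_{L^1},\\
 \iint\omega(d(x,y))|g(x)-g(y)|^2\,dx\,dy&\le C\|\omega\|_{L^1}\|dg\|^2.
\end{aligned}
\ee

We quote the following consequences of $\Ric\ge-1$. Let $r\le1$, $B=B_r(p)$ and $B'=B_{r/2}(p)$. Let $h$ be harmonic in $B$, and let $g$ be a Lipschitz function with mean value $g_B$ on $B$. Then
\begin{gather}
 \sup_{B'}\,(h+r|dh|)\le Ch(p)\quad\text{if }h\ge0,\label{e:CY}\\
 \sup_{B'}|h|\le\frac C{\vol(B)}\int_B|h|,\qquad \int_B|g-g_B|\le Cr\int_B|dg|,\label{e:LS}
\end{gather}
by \cite{CY}, \cite{LS} and \cite{Bu}, respectively. By \cite{BE} and \cite{LY}, the heat semigroup satisfies
\be\label{e:heat}
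 |d(e^\Delta g)|^2\le Ce^\Delta|dg|^2,\qquad \sup_{B_3(x)}e^\Delta u\le C(e^{2\Delta}u)(x)\quad\text{for }u\ge0.
\ee

\subsection{Functions of low frequency}
We say that $f$ has \emph{low frequency} if it is a linear combination of eigenfunctions of $-\Delta$ with eigenvalues at most $1$. To such $f$ we associate functions $L,H\ge0$ on $M$ by
$$
 L(x)=\sup_{B_3(x)}|df|,\qquad
 H(x)^2=\sup_{B_3(x)}|\Delta f|^2+\int_{|v|<2}\int_0^1|\nabla^2f|^2(\exp_xtv)\,dt\,dv.
$$
Taylor's formula along geodesics shows that
\be\label{e:taylor}
 \int_{B_2(0)\subset T_xM}|a_f(v)-df(v)|\,dv\le CH(x).
\ee

\begin{lemma}\label{l:LH}
$\|L\|^2\le C\|df\|^2$ and $c\|\nabla^2f\|^2\le\|H\|^2\le C(\|\Delta f\|^2+\ka\|df\|^2)$.
\end{lemma}

\begin{proof}
Write $f=e^\Delta g$ with $g$ of low frequency. Then $\|dg\|\le e\|df\|$ and $\|\Delta g\|\le e\|\Delta f\|$. By \eqref{e:heat} and Jensen's inequality, $L^2\le Ce^{2\Delta}|dg|^2$ and the first term of $H^2$ is at most $Ce^{2\Delta}|\Delta g|^2$. The heat semigroup preserves integrals. By the invariance of the Liouville measure, the second term of $H^2$ has integral $2^n\nu_n\|\nabla^2f\|^2$. Finally, $\|\nabla^2f\|^2\le\|\Delta f\|^2+\ka\|df\|^2$ by Bochner's formula.
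\end{proof}

\section{Some estimates}\label{sec:estimates}

In Sections \ref{sec:estimates}--\ref{sec:cutoff} we fix a function $f$ of low frequency. In this section the profile is arbitrary.

\begin{lemma}\label{l:split}
For every $u\in L^2(X)$ one can write $P^*u=g_0+g_1$, where $g_0$ is Lipschitz and $\|dg_0\|^2+\|g_1\|^2\le CE_\Gamma(u)$.
\end{lemma}

\begin{proof}
Fix $r>0$ with $\phi(2r)>0$; we may assume that $2\ep<r$. Then $g=P^*u$ satisfies $\iint_{d(x,y)<r}|g(x)-g(y)|^2\le CE_\Gamma(u)$. Let $Z(x,y)$ be $(r-d(x,y))_+$ divided by its integral in $y$. By \eqref{e:J}, $|Z|+|d_xZ|\le C$. Put $g_0(x)=\int Z(x,y)g(y)\,dy$. Since $\int Z\,dy=1$, for almost every $x$ we have
$$
 g_1(x)=\int Z(x,y)(g(x)-g(y))\,dy,\qquad d_xg_0=\int d_xZ(x,y)\,(g(y)-g(x))\,dy.
$$
Now apply the Cauchy--Schwarz inequality and integrate in $x$.
\end{proof}

\begin{lemma}\label{l:continuum}
\begin{enumerate}
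\item $|E(f)-\|df\|^2|\le C(\ka\|L\|^2+\|H\|^2)$.
\item $|E(f,g)+\langle\Delta f,g\rangle|\le C(\sqrt\ka\|L\|+\|H\|)\|dg\|$ for $g\in H^1(M)$.
\item $|E(f,g)+\langle\Delta f,g\rangle|\le C(\ka\|L\|+\|H\|)\|g\|$ for $g\in L^2(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $g$ is smooth. Equip $TM$ with the invariant measure $\Omega=\frac12\phi(|v|)\,dv\,dx$, and let $U_t=df\circ\Phi_t$ and $V_t=dg\circ\Phi_t$. The normalization of $\phi$ gives $\int U_tV_t\,d\Omega=\langle df,dg\rangle$. Hence, by \eqref{e:flow},
$$
 \langle df,dg\rangle-\int a_fa_g\,d\Omega=\frac12\int_0^1\!\!\int_0^1\!\!\int(U_t-U_s)(V_t-V_s)\,d\Omega\,ds\,dt.
$$
In $L^2(\Omega)$, the norm of $U_t-U_s$ is at most $C\|\nabla^2f\|$ and the norms of $V_t$ and $a_g$ are at most $\|dg\|$. So the right-hand side is $O(\|H\|\|dg\|)$, and it is $O(\|H\|^2)$ if $g=f$. On the other hand $E(f,g)=\int a_fa_gJ\,d\Omega$, and $\int a_f^2|J-1|\,d\Omega\le C\ka\|L\|^2$ by \eqref{e:J}. This gives (1) and, by the Cauchy--Schwarz inequality, (2).

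For (3), write $E(f,g)=-\int g(x)\int_{T_xM}\phi(|v|)a_f(v)J(v)\,dv\,dx$. Since $df(v)$ is odd in $v$, the inner integral is $O(\ka L(x)+H(x))$ by \eqref{e:J} and \eqref{e:taylor}. Also $|\Delta f|\le H$.
\end{proof}

\begin{proposition}\label{p:first}
\begin{enumerate}
\item $|E_\Gamma(f)-E(f)|\le C\ep\|L\|^2$.
\item For every $u\in L^2(X)$,
$$
 |E_\Gamma(f,u)+\langle\Delta f,P^*u\rangle|\le C(\sqrt\sigma\|L\|+\|H\|)\,E_\Gamma(u)^{1/2}.
$$
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\omega(t)=\ep+\phi((t-2\ep)_+)-\phi(t+2\ep)$ for $t\le2$, and $\omega(t)=0$ for $t>2$. Then $\|\omega\|_{L^1}\le C\ep$, and for $j=1,2$,
$$
 \bigl|w(Tx,Ty)(f(Tx)-f(Ty))^j-w(x,y)(f(x)-f(y))^j\bigr|\le CL(x)^j\omega(d(x,y)).
$$
The case $j=2$ and \eqref{e:radial} give (1). Split $g=P^*u$ as in Lemma \ref{l:split}. By \eqref{e:radial},
$$
 \iint\omega(d(x,y))|g(x)-g(y)|^2\le C\ep(\|dg_0\|^2+\|g_1\|^2)\le C\ep E_\Gamma(u).
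$$
So the case $j=1$ and the Cauchy--Schwarz inequality give $|E_\Gamma(f,u)-E(f,g)|\le C\ep\|L\|E_\Gamma(u)^{1/2}$. It remains to apply Lemma \ref{l:continuum}(2) to $g_0$ and Lemma \ref{l:continuum}(3) to~$g_1$.
\end{proof}

The next two sections improve Proposition \ref{p:first}(1). For a function $F$ on $M\times M$ define
$$
 \square F(x,y)=F(Tx,Ty)-F(Tx,y)-F(x,Ty)+F(x,y).
$$
From now on let $q(x,y)=(f(x)-f(y))^2$, $F=wq$ and $G(x)=\int F(x,y)\,dy$. Since $F$ is symmetric,
\be\label{e:decomp}
 E_\Gamma(f)-E(f)=\int(G(Tx)-G(x))\,dx+\frac12\iint\square F\,dx\,dy.
\ee

\section{Quadrature error for tapered profiles}\label{sec:tapered}

Laplacians of Lipschitz functions are understood as distributions. Let $d_y=d(\cdot,y)$. By the Laplacian comparison theorem,
$$
 m_y:=2n+3\ka-\Delta d_y^2
$$
is a nonnegative measure on $B_2(y)$. For a $C^2$ function $\chi$, the chain rule reads
\be\label{e:chain}
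 \Delta\chi(d_y^2)=4d_y^2\chi''(d_y^2)+\chi'(d_y^2)(2n+3\ka-m_y).
\ee
Define a measure $\mm$ on $M$ by $\mm=\int_Mm_y|_{B_{3/2}(y)}\,dy$. We have no bound for its density, but the next lemma shows that its potential is uniformly small.

\begin{lemma}\label{l:potential}
1. $m_y(B_{3/2}(y))\le C\ka$ for every $y\in M$.

2. Let $B=B_r(p)$, $r\le1/10$, and let $u\in H^1_0(B)$ satisfy $|\Delta u|\le A+A'\mm$ in $B$, where $A,A'\ge0$ are constants. Then $|u|\le C(Ar^2+A'\ka)$.
\end{lemma}

\begin{proof}
Fix a smooth non-increasing $\chi$ with $\chi'=-1$ on $[0,9/4]$ and $\chi=0$ on $[3,\infty)$. The function $4|v|^2\chi''(|v|^2)+2n\chi'(|v|^2)$ is the Euclidean Laplacian of $\chi(|v|^2)$, so its integral over $\R^n$ vanishes. By \eqref{e:J}, the terms on the right of \eqref{e:chain} which do not involve $m_y$ therefore have integral $O(\ka)$ with respect to either of the two points. Integrating \eqref{e:chain} over $M$ with $y$ fixed proves part~1. Integrating it in $y$ shows that
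$$
 \mm\le\Delta\theta+C\ka,\qquad\text{where}\quad \theta(x)=\int_M\chi(d_y^2(x))\,dy-\int_{\R^n}\chi(|v|^2)\,dv.
$$
Moreover $|\theta|\le C\ka$ by \eqref{e:J}.

The volume assumption implies that there is a point $p'$ with $d(p,p')=2r$. On $B$ we have $r\le d_{p'}\le3r$ and $\Delta d_{p'}\le n/d_{p'}$. Hence $\beta=(3r)^{n+2}d_{p'}^{-n}$ satisfies $\Delta\beta\ge1$ and $0\le\beta\le Cr^2$ in $B$. The functions $\pm u+(A+CA'\ka)\beta+A'\theta$ are then subharmonic, and part 2 follows from the weak maximum principle.
\end{proof}

\begin{lemma}\label{l:four}
For every $p\in M$,
$$
 \int_{B_{1/30}(p)}\int_{B_{6/5}(p)}|\square d^2(x,y)|\,dy\,dx\le C\sigma.
$$
\end{lemma}

\begin{proof}
We bound the positive and negative parts of $\square d^2$ separately.

\emph{The positive part.} Let $z$ be a midpoint of $x$ and $y$. For each $x$ it is unique for almost every $y$. Put
$$
 e_{x,y}(x')=2d^2(x',z)+2d^2(z,y)-d^2(x',y).
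$$
The triangle inequality gives $e_{x,y}\ge0$, and $e_{x,y}(x)=0$. It also gives $d^2(Tx,Ty)\le2d^2(Tx,z)+2d^2(z,Ty)$, which can be rewritten as
\be\label{e:excess}
 \square d^2(x,y)\le e_{x,y}(Tx)+e_{y,x}(Ty).
\ee
Fix $x$ and let $U=\int_{B_{5/4}(x)}e_{x,y}\,dy$. This is a nonnegative Lipschitz function with $U(x)=0$. In $B_{2\ep}(x)$ we have
$$
 \Delta U=\int_{B_{5/4}(x)}(2n+3\ka-2m_z+m_y)\,dy.
$$
Since $J(v)\le CJ(v/2)$, the image of the volume under the map $y\mapsto z$ is at most $C\vol$. Therefore $|\Delta U|\le C+C\mm$ in $B_{2\ep}(x)$. Let $h$ be the harmonic function with $U-h\in H^1_0(B_{2\ep}(x))$. By Lemma \ref{l:potential}, $|U-h|\le C_1\sigma$ for some $C_1=C_1(n)$. Thus $h+C_1\sigma$ is nonnegative, and it is at most $2C_1\sigma$ at $x$. By \eqref{e:CY}, $U(Tx)\le C\sigma$.

This holds for every $x\in M$, and $d(x,y)<5/4$ on our domain of integration. Hence each term on the right of \eqref{e:excess} has integral at most $C\sigma$.

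\emph{The negative part.} Let $B=B_{1/10}(p)$. For $y\in B_{7/5}(p)$ we have $B\subset B_{3/2}(y)$. Write $d_y^2=b_y+s_y$ in $B$, where $\Delta b_y=2n+3\ka$ and $s_y\in H^1_0(B)$. Then $s_y$ is continuous and $\Delta s_y=-m_y$, so $s_y\ge0$.

Let $x\in B_{1/30}(p)$ and $y\in B_{6/5}(p)$. The function $b_{Ty}-b_y$ is harmonic, and it is bounded by $3\ep$ by the maximum principle. By \eqref{e:CY}, its gradient is at most $C\ep$ in $B_{1/20}(p)$. So its values at $x$ and $Tx$ differ by at most $C\ep^2$, and
$$
 \square d^2(x,y)\ge-C\ep^2-s_y(Tx)-s_{Ty}(x).
$$
The continuous function $S=\int_{B_{6/5}(p)}s_y\,dy$ belongs to $H^1_0(B)$ and satisfies $|\Delta S|\le\mm$. By Lemma \ref{l:potential}, $S(Tx)\le C\ka$ for every $x$. To treat the last term, let $v\in H^1_0(B)$ solve $\Delta v=-1$. Using both parts of Lemma \ref{l:potential}, we get for every~$y$
$$
 \int_Bs_{Ty}=\int_B\langle ds_{Ty},dv\rangle\le m_{Ty}(B)\sup|v|\le C\ka.
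$$
The lemma follows.
\end{proof}

\begin{proposition}\label{p:tapered}
If $\phi$ is tapered, then $|E_\Gamma(f)-E(f)|\le C(\sigma\|L\|^2+\|H\|^2)$.
\end{proposition}

\begin{proof}
We begin with the second term of \eqref{e:decomp}. Let the indices $00$, $10$, $01$, $11$ denote values at $(x,y)$, $(Tx,y)$, $(x,Ty)$, $(Tx,Ty)$. Then
$$
 \square F=q_{11}\square w+w_{00}\square q+(w_{10}-w_{00})(q_{11}-q_{10})+(w_{01}-w_{00})(q_{11}-q_{01})
$$
and $\square q=-2(f(Tx)-f(x))(f(Ty)-f(y))$. The function $\square F$ vanishes unless $d(x,y)\le1+2\ep$. In that range, for $x\in B_{1/30}(p)$, we obtain $|\square F|\le CL(p)^2(|\square w|+\ep^2)$. If $d(x,y)<1-2\ep$, Taylor's formula for $\psi$ gives $|\square w|\le C(|\square d^2|+\ep^2)$. The remaining points $y$ form a set of volume at most $C\ep$, on which $|\square w|\le C\ep$. By Lemma \ref{l:four},
$$
 \int_{B_{1/30}(p)}\int_M|\square F|\,dy\,dx\le C\sigma L(p)^2.
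$$
Integration in $p$ yields $\iint|\square F|\le C\sigma\|L\|^2$.

For the first term of \eqref{e:decomp} we estimate $dG$ and $\Delta G$. The function $G$ is Lipschitz, and almost everywhere
$$
 \grad G(x)=-2\int_{|v|<1}\bigl(\psi'(|v|^2)a_f(v)^2\,v+\psi(|v|^2)a_f(v)\grad f(x)\bigr)J(v)\,dv.
$$
If $J$ is replaced by $1$ and $a_f(v)$ by $df(v)$, the integrand becomes odd. So \eqref{e:J} and \eqref{e:taylor} give
\be\label{e:dG}
 |dG|\le C(\ka L^2+LH).
\ee
Fix $p\in M$ and let $B=B_{2\ep}(p)$. We claim that
\be\label{e:DG}
 |\Delta G|\le C(L(p)^2+H(p)^2)+CL(p)^2\,\mm\qquad\text{in }B.
\ee
For $x\in B$ and $d(x,y)\le1$ we have $q+|d_xq|\le CL(p)^2$ and $|\Delta_xq|\le C(L(p)^2+H(p)^2)$. If $\psi$ is $C^2$ on $[0,\infty)$, then \eqref{e:DG} follows from the product rule, \eqref{e:chain} and integration in $y$. The constant depends only on $\sup|\psi'|$ and $\int_0^1|\psi''(t^2)|\,dt$. Every tapered profile is a uniform limit of such profiles with these two quantities bounded, so \eqref{e:DG} holds in general.

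Let $h$ be the harmonic function with $G-h\in H^1_0(B)$. By Lemma \ref{l:potential}, $\sup_B|G-h|\le C(\sigma L(p)^2+H(p)^2)$. We apply the two inequalities \eqref{e:LS} to $h-G_B$ and to $G$, respectively:
\begin{align*}
 |G(Tp)-G(p)|&\le C\sup_B|G-h|+C\ep^{-n}\int_B|G-G_B|\\
 &\le C(\sigma L(p)^2+H(p)^2)+C\ep^{1-n}\int_{B_{2\ep}(p)}|dG|.
\end{align*}
Now integrate in $p$. By \eqref{e:dG}, the last term contributes at most $C\ep(\ka\|L\|^2+\|L\|\|H\|)\le C(\sigma\|L\|^2+\|H\|^2)$.
\end{proof}

\section{Quadrature error for the sharp cutoff}\label{sec:cutoff}

In this section $n\ge2$. We start with a Euclidean lemma. Let $\Leb$ be the Lebesgue measure on $\R^n$ and $B_r=B_r(0)$. Fix a smooth radial probability density $\zeta$ supported in $B_1$, and let $\zeta_\delta(z)=\delta^{-n}\zeta(z/\delta)$ and $W_r=1_{B_r}*\zeta_\delta$, where $0<\delta<1$.

\begin{lemma}\label{l:fourier}
Let $T\colon\R^n\to\R^n$ be measurable with $|Tx-x|\le2\ep$, and let $\tau=T_*\Leb-\Leb$. For $1$-Lipschitz functions $g,h$ supported in $B_2$, put
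$$
 D(r)=\iint W_r(x-y)g(x)h(y)\,d\tau(x)\,d\tau(y),\qquad \tfrac14\le r\le2.
$$
\begin{enumerate}
\item If $\delta\ge\ep^{2n/(n+1)}$, then $|D(r)|\le C\delta$ for all $r$.
\item If $\delta\ge\ep^{2-1/n}$, then $\|D\|_{L^2[1/4,2]}\le C\ep^{2-1/n}\sqrt{\log(1/\ep)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The measure $|g\tau|$ has total mass at most $C$, and mass at most $C\ep^n$ on any ball of radius $\ep$. We claim that
\be\label{e:balls}
 \int_{|\xi|\le\Lambda}|\widehat{g\tau}(\xi)|^2\,d\xi\le
 \begin{cases}C(\ep\Lambda)^2,&1\le\Lambda\le1/\ep,\\ C(\ep\Lambda)^n,&\Lambda\ge1/\ep.\end{cases}
\ee
Since $\hat\zeta\ge1/2$ on $B_1$, the integral is at most $C\|g\tau*\zeta_{1/\Lambda}\|_{L^2}^2$. In the first range, the function $g(x)\zeta_{1/\Lambda}(z-x)$ of $x$ is $C\Lambda^{n+1}$-Lipschitz and supported in a ball of radius $1/\Lambda$. So the convolution is $O(\ep\Lambda)$, and it is supported in $B_3$. In the second range the convolution is $O((\ep\Lambda)^n)$ and has $L^1$ norm at most $C$. This proves \eqref{e:balls}, and the same bound holds for $h\tau$.

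Let $\mathcal J_s$ denote the Bessel functions. We have
$$
 D(r)=(2\pi)^{-n}\int\hat W_r\,\overline{\widehat{g\tau}}\,\widehat{h\tau}\,d\xi,\qquad
 \hat W_r(\xi)=(2\pi r/|\xi|)^{n/2}\mathcal J_{n/2}(r|\xi|)\hat\zeta(\delta\xi),
$$
so that $|\hat W_r(\xi)|\le C(1+|\xi|)^{-(n+1)/2}(1+\delta|\xi|)^{-n}$. The sums below are over dyadic $\Lambda$. By \eqref{e:balls}, the region $|\xi|\le1/\ep$ contributes at most
$$
 C\sum_{1\le\Lambda\le1/\ep}\ep^2\Lambda^{(3-n)/2}\le C\ep^{2-1/n}
$$
to $|D(r)|$, which is acceptable in both assertions. The remaining part $D'(r)$ satisfies
$$
 |D'(r)|\le C\sum_\Lambda\ep^n\Lambda^{(n-1)/2}(1+\delta\Lambda)^{-n}\le C\ep^n\delta^{-(n-1)/2}.
$$
This gives (1).

For (2) we first show that
\be\label{e:sphere}
 \int_{S^{n-1}}|\widehat{g\tau}(t\omega)|^2\,d\omega\le C\ep^{n-1}\qquad\text{for }t\ge1/\ep.
\ee
By a partition of unity and a permutation of coordinates, we may insert a smooth weight $a(\omega)\ge0$ supported where $|\omega_n|\ge1/(2\sqrt n)$. Cut $g\tau$ into at most $C/\ep$ pieces $\tau_j$ carried by the slabs $j\ep\le x_n<(j+1)\ep$. If $x,y$ lie in one slab and $|x-y|\ge4\sqrt n\,\ep$, the critical points of $\omega\mapsto\langle\omega,x-y\rangle$ stay a fixed distance away from the support of $a$. Integration by parts therefore gives, for all $x,y$ in one slab,
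$$
 \Bigl|\int a(\omega)e^{-it\langle\omega,x-y\rangle}\,d\omega\Bigr|\le C(1+|x-y|/\ep)^{-n}.
$$
The integral of the right-hand side against $d|\tau_j|(y)$ is at most $C\ep^n$, and $|\tau_j|$ has mass at most $C\ep$. Hence $\int a|\hat\tau_j(t\omega)|^2\,d\omega\le C\ep^{n+1}$, and \eqref{e:sphere} follows by the triangle inequality.

Let $A(t)=\int_{S^{n-1}}(\overline{\widehat{g\tau}}\,\widehat{h\tau})(t\omega)\,d\omega$. Then $D'(r)$ is a constant multiple of
$$
 r^{n/2}\int_{1/\ep}^\infty\mathcal J_{n/2}(rt)\,\hat\zeta(\delta t)A(t)\,t^{n/2-1}\,dt.
$$
By Plancherel's theorem for the Hankel transform,
$$
 \int_{1/4}^2|D'(r)|^2\,dr\le C\int_{1/\ep}^\infty|\hat\zeta(\delta t)A(t)|^2\,t^{n-3}\,dt
 \le C\sum_{\Lambda\ge1/\ep}\frac{\ep^{n-1}\Lambda^{-2}(\ep\Lambda)^n}{(1+\delta\Lambda)^n}.
$$
Here we used \eqref{e:sphere} for one factor $A(t)$ and \eqref{e:balls} for the other. The sum is at most $C\ep^{2n-1}\delta^{2-n}\log(1/\ep)\le C\ep^{4-2/n}\log(1/\ep)$.
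\end{proof}

Now let $M$ be as in Theorem \ref{t:cutoff}, with $\rho=1$ and $\ka=CK$. For $r\in[1/2,1]$, the graph $\Gamma_r$ is the graph at scale $1$ with the profile $r^{-n-2}\phi_0(t/r)$. The constants of Section \ref{sec:estimates} are uniform over these profiles. We write $E_r$ for the corresponding form~$E$.

\begin{proposition}\label{p:cutoff}
Let $Y(r)=|E_{\Gamma_r}(f)-E_r(f)|$. Then
\begin{enumerate}
\item $Y(r)\le C(\ep^{2n/(n+1)}+\ka)\|L\|^2+C\|H\|^2$ for all $r\in[1/2,1]$;
\item $\|Y\|_{L^2[1/2,1]}\le C(\ep^{2-1/n}\sqrt{\log(1/\ep)}+\ka)\|L\|^2+C\|H\|^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use \eqref{e:decomp}, omitting the bounded constant factor in $w$, so that $F=1_{\{d<r\}}q$. For every $p$, the map $\exp_p$ is a diffeomorphism on $B_2$. By the Jacobi equation, its differential differs from the radial parallel transport by $O(\ka)$. Thus in normal coordinates the volume has density $1+O(\ka)$, and
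\be\label{e:chart}
 \bigl|d(x,y)-|x-y|\bigr|\le C_0\ka\qquad\text{for }x\in B_{1/10},\ y\in B_{3/2},
\ee
where $C_0=C_0(n)$.

\emph{The linear term.} In normal coordinates at $p$ write $f=f(p)+l+e$, where $l=d_pf$. By \eqref{e:taylor} and the comparison with parallel transport,
$$
 \int_{B_2}(|e|+|de|)\,d\Leb\le C(H(p)+\ka L(p)).
$$
Let $x=Tp$ and $b(z)=e(x+z)-e(z)-e(x)$. Then $|b|\le C\ep L(p)$ on $B_1$, and $f(x+z)-f(x)=(l+e+b)(z)$. Therefore
\begin{align*}
 G(Tp)-G(p)&=\int_{B_r}\bigl((l+e+b)^2-(l+e)^2\bigr)\,d\Leb+O(\ka L(p)^2)\\
 &=2\int_{B_r}(lb+eb)\,d\Leb+O(\sigma L(p)^2).
\end{align*}
Since $l$ is odd, the constant $e(x)$ does not contribute to $\int lb$. So the last integral is at most $C\ep L(p)\int_{B_2}(|de|+|e|)$ in absolute value. Hence $|G\circ T-G|\le C(\sigma L^2+H^2)$ pointwise.

\emph{The quadratic term.} Let $\{p_j\}$ be a maximal $\frac1{50}$-separated set, and let $\{\chi_j\}$ be a partition of unity by $C$-Lipschitz functions supported in $B_{1/20}(p_j)$. Put $L_j=\sup_{B_2(p_j)}|df|$. Since $L_j\le L$ on the disjoint balls $B_{1/100}(p_j)$, we have $\sum L_j^2\le C\|L\|^2$.

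Let $F_j(x,y)=\chi_j(x)F(x,y)$. We work in normal coordinates at $p_j$ and redefine $T$ to be the identity outside $B_{3/2}$, which does not affect $\square F_j$. With $\tau$ as in Lemma~\ref{l:fourier},
$$
 \iint\square F_j\,dx\,dy=\iint F_j\,d\tau\,d\tau+O(\ka L_j^2).
$$
Let $C_0\ka<\delta<1/30$. By \eqref{e:chart}, for $x$ in the support of $\chi_j$,
$$
 W_{r-2\delta}(x-y)\le1_{\{d(x,y)<r\}}\le W_{r+2\delta}(x-y).
$$
All three functions vanish for $y\notin B_{6/5}$, so we may insert a Lipschitz cutoff in $y$. Replacing the indicator in $F_j$ by $W_{r-2\delta}$ changes $\iint F_j\,d\tau\,d\tau$ by at most $CL_j^2$ times the integral of $\chi_j(x)(W_{r+2\delta}-W_{r-2\delta})(x-y)$ against
$$
 (T_*\Leb+\Leb)\otimes(T_*\Leb+\Leb)=\tau\otimes\tau+2\,T_*\Leb\otimes\Leb+2\,\Leb\otimes T_*\Leb.
$$
The last two measures contribute $O(\delta)$. After subtracting $f(p_j)$ from $f$, expand $q=f(x)^2-2f(x)f(y)+f(y)^2$. We arrive at
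$$
 \Bigl|\iint\square F_j\Bigr|\le CL_j^2\Bigl(\delta+\sum_{i=1}^5|D_i(r\pm2\delta)|\Bigr),
$$
where each $D_i$ is as in Lemma \ref{l:fourier}, and the functions $g,h$ and the signs do not depend on $r$. Take $\delta=\ep^{2n/(n+1)}+C_0\ka$ for (1) and $\delta=\ep^{2-1/n}+C_0\ka$ for (2). Apply the lemma and sum over $j$, using Minkowski's inequality in the second case.
\end{proof}

\section{Resolvent approximation and proof of theorems}\label{sec:proofs}

For $\la>0$ consider the compact self-adjoint operators
$$
 R_M=\la(\la-\Delta)^{-1},\qquad R_\Gamma=\la P^*(\la-\Delta_\Gamma)^{-1}P
$$
on $L^2(M)$. Their nonzero eigenvalues are $\la/(\la+\la_k(M))$ and $\la/(\la+\la_k(\Gamma))$, respectively.

\begin{proposition}\label{p:resolvent}
Under the assumptions of Theorem \ref{t:main} or \ref{t:cutoff}, $\|R_\Gamma-R_M\|\le C\eta(\la)$ for every $\la>0$.
\end{proposition}

\begin{proof}
Both operators have norm at most $1$, so we may assume that $\la\le1$. Let $\|g\|=1$, $f=(\la-\Delta)^{-1}g$ and $u=(\la-\Delta_\Gamma)^{-1}Pg$. Then $\|df\|^2\le1/\la$ and $\|\Delta f\|\le1$. Write $f=f_0+f_1$, where $f_0$ is the orthogonal projection of $f$ to the functions of low frequency. Then $\|f_1\|\le\|df_1\|\le\|\Delta f_1\|\le1$. By Lemma \ref{l:LH}, the functions associated with $f_0$ satisfy
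\be\label{e:LH}
 \|L\|^2\le C/\la,\qquad\|H\|^2\le C(1+\ka/\la).
\ee
Let $v=f_0|_X$ and $e=P^*v-f$. Then
$$
 \|e\|\le\ep\|L\|+\|f_1\|\le C(1+\ep/\sqrt\la).
$$
In particular, $\la\|e\|^2\le C$ and $\|e\|\le C(1+\sigma/\la)$.

Let $Q=E_\Gamma+\la\langle\cdot,\cdot\rangle$. For $z\in L^2(X)$ we have $Q(u,z)=\langle\la f-\Delta f,P^*z\rangle$, and so
$$
 Q(v-u,z)=\bigl(E_\Gamma(f_0,z)+\langle\Delta f_0,P^*z\rangle\bigr)+\langle\Delta f_1,P^*z\rangle+\la\langle e,P^*z\rangle.
$$
The first term is estimated by Proposition \ref{p:first}(2). By Lemma \ref{l:split}, the second is at most $C(\|df_1\|+\|\Delta f_1\|)E_\Gamma(z)^{1/2}$. The third is at most $\sqrt\la\|e\|Q(z)^{1/2}$. Taking $z=v-u$ we obtain
$$
 Q(v-u)\le C(1+\sigma/\la).
$$
Next, $Q(v-u)=Q(v)-2\langle g,P^*v\rangle+\langle g,P^*u\rangle$ and $\langle g,f\rangle=\|df\|^2+\la\|f\|^2$. Substituting $P^*v=f+e$ gives the identity
$$
 \langle g,P^*u-f\rangle=Q(v-u)-2\langle\Delta f,e\rangle-\la\|e\|^2+\|df_1\|^2+\|df_0\|^2-E_\Gamma(f_0).
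$$
Multiply it by $\la$ and use the above bounds and Lemma \ref{l:continuum}(1). The result is
\be\label{e:reduction}
 |\langle(R_\Gamma-R_M)g,g\rangle|\le\la|E_\Gamma(f_0)-E(f_0)|+C(\sigma+\la).
\ee
By \eqref{e:LH} and Proposition \ref{p:first}(1), \ref{p:tapered} or \ref{p:cutoff}(1), according to the value of $\alpha$, this is at most $C\eta(\la)$. (For $n=1$, the exponent in Theorem \ref{t:cutoff} is $\alpha=1$.) Since $R_\Gamma-R_M$ is self-adjoint, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} and Theorem \ref{t:cutoff}(1)]
The case $k=1$ is trivial. Let $k\ge2$, $\la=\la_k(M)$ and $t=\la_k(\Gamma)/\la$. Proposition \ref{p:resolvent} and the minimax principle give
$$
 \Bigl|\frac1{1+t}-\frac12\Bigr|\le C\eta(\la).
$$
If the right-hand side is at most $1/4$, then $t\le3$ and hence $|t-1|\le C\eta(\la)$. Otherwise $\la\ge c$, because $\ep$ and $\ka$ are small. Then $t\le C$ since $\la_N(\Gamma)\le C$, and again $|t-1|\le C\eta(\la)$.
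\end{proof}

\begin{proof}[Proof of Theorem \ref{t:eigenfunction}]
If $-\Delta f=\la f$ and $\|f\|=1$, then $\|(R_\Gamma-\frac12)f\|\le C\eta(\la)$. Let $V$ be the image under $P^*$ of the span of eigenvectors with eigenvalues in $I$. The spectrum of $R_\Gamma$ on $V^\perp$ is at distance at least $\gamma/6$ from $\frac12$. Hence the distance from $f$ to $V$ is at most $C\eta(\la)/\gamma$. For the converse, apply the same argument to $R_M$ and $P^*u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cutoff}(2)]
Let $k\ge2$, $\la=\la_k(M)$ and $\eta=\eta(\la)$. We may assume that $\la\le1$ after rescaling. Put $S_r=R_{\Gamma_r}-R_M$; then $\|S_r\|\le C\eta$ for $r\in[1/2,1]$. Let $\Pi$ be the orthogonal projector to the eigenspace of $\la$, and let $z$ be a unit eigenvector of $R_{\Gamma_r}$ with eigenvalue $t_r=\la/(\la+\la_k(\Gamma_r))$. Then $\|(R_M-\frac12)z\|\le C\eta$. The spectrum of $R_M$ is not affected by rescaling, so $\|z-\Pi z\|\le C_{M,k}\eta$. Since $(t_r-\frac12)\Pi z=\Pi S_rz$, it follows that
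$$
 |t_r-\tfrac12|\le2\|\Pi S_r\Pi\|+C_{M,k}\eta^2.
$$
Here $\eta^2\le C(\sigma+\la)$. By polarization, $\|\Pi S_r\Pi\|$ is at most $C\sum_g|\langle S_rg,g\rangle|$, where $g$ runs over a finite set of unit eigenfunctions depending only on $M$ and $k$. To each of them apply \eqref{e:reduction}, in which $f_0$ does not depend on $r$, and then Proposition \ref{p:cutoff}(2) and \eqref{e:LH}. We get
$$
 \|t_r-\tfrac12\|_{L^2[1/2,1]}\le C_{M,k}\bigl(\ep^{2-1/n}\sqrt{\log(1/\ep)}+\ka+\la\bigr).
$$
In the original scale this is \eqref{e:mean}.
\end{proof}

We now drop the normalization $\rho=1$ and justify the remark made after Theorem~\ref{t:main}.

\begin{lemma}\label{l:ricci}
If $|\Ric|\le K$ and $\inj(M)\ge i_0$, then $\vol(B_r(x))\ge(1-C_{K,i_0}r^2)\nu_nr^n$ for all $x$ and $r$.
\end{lemma}

\begin{proof}
By \cite{An}, balls of a definite radius carry harmonic coordinates in which the metric is bounded in $W^{2,p}$, for any given $p<\infty$. So there is $r_0=r_0(n,K,i_0)<i_0$ such that the curvature tensor satisfies $\int_{B_{r_0}(x)}|\mathrm{Rm}|^{2n}\le C_{K,i_0}$. It suffices to consider $r\le r_0$.

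For a unit vector $v\in T_xM$, let $s\le r$ be maximal such that $J(tv)\ge1/2$ for $t\le s$, and put $A(v)=\int_0^s|\mathrm{Rm}|(\exp_xtv)\,dt$. H\"older's inequality in polar coordinates gives $\int_{S^{n-1}}A^2\le C_{K,i_0}$. Suppose that $(K+A^2)r^2<c$. The Jacobi equation then shows that, for $t\le s$, the shape operator of the distance sphere at $\exp_x(tv)$ is $t^{-1}\mathrm{Id}+S$ with $|S|\le CA$. The Riccati equation gives $(t^2\trace S)'=-t^2(|S|^2+\Ric(\partial_t,\partial_t))$, and $(\log J)'=\trace S$. Hence $\log J(tv)\ge-C(K+A^2)r^2$ for $t\le s$, which forces $s=r$. Thus $J(tv)\ge1-C(K+A^2)r^2$ for all $t\le r$. This inequality is trivial if $(K+A^2)r^2\ge c$. Integrating it proves the lemma.
\end{proof}

\section{Lower bounds for the error}\label{sec:examples}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
Let $\xi\ge2$ be an integer and $0\le a\le\min\{1/2,\ep\xi/2\}$. The diffeomorphism $\Psi(x)=x+a\xi^{-1}\sin(\xi x_1)e_1$ of $\T^n$ moves points by at most $\ep/2$ and has Jacobian $p(x)=1+a\cos\xi x_1$. Divide $\T^n$ into small equal cubes $Q_i$. Their centers, with the sets $V_i=\Psi(Q_i)$ and masses $\mu_i=\int_{Q_i}p$, form an $\ep$-approximation.

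Consider the complex test function $u=\exp i(x_1-b\xi^{-1}\sin\xi x_1)$, where $b\in\R$. We have $|u|=1$. Also $\int up=0$, because the shift of $x_1$ by $2\pi/\xi$ multiplies $up$ by $e^{2\pi i/\xi}$. By the minimax principle and convergence of Riemann sums, the upper limit of $\la_2(\Gamma)$ as the cubes shrink is at most
$$
 \mathcal R=\frac12\int_{\R^n}\rho^{-n-2}\phi(|z|/\rho)\,\bigl[p_+p_-|u_+-u_-|^2\bigr]\,dz.
$$
Here the indices $\pm$ denote values at $x\pm z/2$, and square brackets denote the mean over $x\in\T^n$. If the bracket is replaced by $z_1^2$, the right-hand side equals $1$.

\emph{1.} For $a=b=0$ the bracket is $2-2\cos z_1$, so $\mathcal R\le1-c\rho^2$. Now take $\xi=\lfloor1/\rho\rfloor$ and $a=b=\ep\xi/2$. For $|z|\le\rho$ put $t=\xi z_1/2$, $s_1=\cos t$ and $s_2=t^{-1}\sin t$. Then $s_1,s_2\in[7/8,1]$, and
$$
 p_+p_-\le(1+as_1\cos\xi x_1)^2,\qquad|u_+-u_-|\le|z_1|(1-as_2\cos\xi x_1).
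$$
Hence the bracket is at most
$$
 z_1^2\bigl(1+\tfrac12a^2(s_1-s_2)^2-a^2s_1s_2+\tfrac38a^4s_1^2s_2^2\bigr)\le z_1^2(1-a^2/2),
$$
and $\mathcal R\le1-c(\ep/\rho)^2$. One of these two examples proves the assertion.

\emph{2.} Take arbitrarily fine nets with Voronoi weights and the test function $e^{is/\ell}$, where $s$ is the coordinate on the circle. For a short tangent vector $v=(v',v_n)$ we have $J(v)=(\sin|v'|/|v'|)^{n-2}\le1-c|v'|^2$. As above, the upper limit of $\ell^2\la_2(\Gamma)$ is at most
$$
 \frac12\int\rho^{-n-2}\phi(|v|/\rho)\,v_n^2J(v)\,dv\le1-c\rho^2.
$$

\emph{3.} Take $n=2$, $a=1/2$, $b=0$ and $\xi=\lceil1/\ep\rceil$. The bracket is at most $z_1^2(1+\frac18\cos\xi z_1)$. For the graph $\Gamma_r$, with $t=\xi r$, we obtain
\begin{align*}
 \mathcal R-1&\le\frac1{2\pi}\int_{B_1}z_1^2\cos(tz_1)\,dz=-\bigl(\mathcal J_1(t)/t\bigr)''\\
 &=\sqrt{2/\pi}\;t^{-3/2}\cos(t-3\pi/4)+O(t^{-5/2}).
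\end{align*}
Thus $\mathcal R\le1-c(\ep/\rho)^{3/2}$ on a fixed proportion of the interval $[\rho/2,\rho]$. For $a=b=0$ we have $\mathcal R\le1-c\rho^2$ on the whole interval. Fatou's lemma, applied as the cubes shrink, completes the proof.
\end{proof}

\begin{remark}\label{r:lattice}
Suppose that \eqref{e:cutoff} holds with an exponent $\alpha<n$ in place of $\frac{2n}{n+1}$. Apply it to the grid of step $h=2\pi/m$ in $\T^n$, with $\mu_i=h^n$, $\ep=\sqrt n\,h/2$ and $\rho=Rh$, where $R$ is large. The eigenvalues of $-\Delta_\Gamma$ are
$$
 \frac{2(n+2)}{\nu_nR^{n+2}h^2}\sum_{z\in\Z^n\cap B_R}\bigl(1-\cos h\langle z,\xi\rangle\bigr),\qquad \xi\in\Z^n\cap(-m/2,m/2]^n.
$$
They are bounded below by $c_R|\xi|^2$. Letting $m\to\infty$ in \eqref{e:cutoff} with $k=2$, we find that
$$
 \sum_{z\in\Z^n\cap B_R}|z|^2=\frac{n\nu_n}{n+2}R^{n+2}+O(R^{n+2-\alpha}).
$$
Partial summation gives $\#(\Z^n\cap B_R)=\nu_nR^n+O(R^{n-\alpha})$. For $\alpha=\frac{2n}{n+1}$ this is Landau's estimate, and for $n=2$ and all $\alpha<3/2$ it is the conjectured answer to the circle problem. For $n=3,4$ the remainder is known not to be $O(R^{n-2})$, see \cite{IKKN}. Together with Theorem \ref{t:sharp}(3), this shows that \eqref{e:main} fails for the sharp cutoff in dimensions $2$, $3$ and $4$.
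\end{remark}

\end{document}
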